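\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Berry--Esseen bounds in Erd\H{o}s--Kac theorems\\ under a positive level of distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
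\maketitle

\begin{abstract}
We prove that the R\'enyi--Tur\'an rate $(\log\log x)^{-1/2}$ in the Erd\H{o}s--Kac theorem holds, in every dimension, under the basic axioms of sieve theory alone. We deduce this from a stronger statement: the numbers of prime factors can be coupled with independent Poisson variables so that they differ by at most a constant, outside an event of probability $O((\log x)^{-A})$, for any fixed $A$. The proof rests on a weighted concentration inequality obtained by recursion. As applications, we obtain the optimal rate, Cram\'er-type moderate deviations and two-sided local estimates for polynomial values at integers and at primes. In particular, we settle the problem of the optimal rate in the bivariate Erd\H{o}s--Kac theorem. We also prove a conjecture of Yip on Beatty sequences.
\end{abstract}

\section{Introduction}

The distribution of the number of prime factors of an integer is a classical source of limit theorems for dependent random variables. Let $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity. Let $n$ be uniform on the integers in $[1,x]$, and put
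\[
\lambda=\log\log x .
\]
\citet{EK} proved that $(\omega(n)-\lambda)/\sqrt\lambda$ is asymptotically standard normal. \citet{LeV} conjectured, and \citet{RT} proved, that
\begin{equation}\label{eq:RT}
\sup_{z\in\R}\big|\p\big(\omega(n)\le\lambda+z\sqrt\lambda\big)-\Phi(z)\big|\le \frac{C}{\sqrt\lambda}.
\end{equation}
This order is optimal because $\omega$ takes integer values. Asymptotic normality is also known for pairs of consecutive integers \citep{LeV}, for polynomial values at integers and at primes \citep{Hal}, for Beatty sequences \citep{BS}, and for general sequences that are well distributed among the multiples of small moduli \citep{GS}. This paper asks whether \eqref{eq:RT} extends to these settings.

The proof of R\'enyi and Tur\'an uses the Euler product of $\sum_n z^{\omega(n)}n^{-s}$. The later proof by Stein's method \citep{CJY} also uses the multiplicative structure of the set of all integers. Neither tool is available for $(\omega(n),\omega(n+1))$ or $\omega(n^2+1)$. The standard substitute is the model of \citet{Kub}, in which divisibility by the primes up to $x^{1/u}$ is replaced by independent events. It gives the rate $(\log\lambda)/\sqrt\lambda$; see also \citet{Har}. Sharper estimates for the model \citep{BV} reduce the extra factor. They do not remove it, because the total variation error is small only if $u\to\infty$, and then the discarded primes contribute an unbounded amount.

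\citet{CR} point out that the optimal rate has remained open already in the bivariate case. \citet[Section 9]{Yip} conjectures the optimal rate for Beatty sequences. For two consecutive integers, correlation estimates for multiplicative functions give fine information after averaging over $x$ or for most $x$ \citep{HR,CR,TT}. Those estimates do not cover three integers, nonlinear polynomials or prime arguments.

We make three contributions. First, we show that under the sieve conditions (S1)--(S3) below, the numbers of prime factors lie within a \emph{bounded} distance of independent Poisson variables, except with probability $O((\log x)^{-A})$. Second, we derive the optimal Berry--Esseen bound over convex sets, moderate and large deviation estimates, local estimates, and a Berry--Esseen bound for strongly additive functions that are bounded on the primes. Third, we apply these results to polynomial values and Beatty sequences, and so settle both problems above.

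The method is adapted from the work of \citet{CSZ} on locally dependent sums, which builds on \citet{CS} and \citet{CRX}. Their idea has two parts. A remainder matters only when the main sum is near the threshold, so one needs a concentration inequality carrying a weight that depends on the remainder. Such an inequality is proved by taking the best constant $K$ over a class of weights that is stable under the argument, and showing that $K\le C+\theta K$ with $\theta<1$. Our variables are not locally dependent, and inclusion--exclusion takes the place of Stein's identity. The weights record divisibility by large primes, and the main sum counts smaller primes. The outcome is a form of the Kubilius model in which the error for an event is controlled by the probability of its \emph{boundary} (Theorem \ref{thm:general}). This allows $u$ to stay bounded.

We use the following notation. We write $[r]=\{1,\dots,r\}$ and $\Z_+=\{0,1,\dots\}$, and $\ee_1,\dots,\ee_r$ are the unit vectors. For a vector $|v|$ is the $\ell^1$ norm, and for a set $|d|$ is the cardinality. The letter $p$ always denotes a prime. The notation $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$. The constant $C$ may change from line to line.

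Section \ref{sec:main} states the main results and Section \ref{sec:app} the applications. Section \ref{sec:prelim} contains lemmas on Poisson laws and the weighted concentration inequality. All theorems are proved in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

Fix an integer $r\ge1$ and a real number $\kappa\ge1$, and let $x\ge16$. A \emph{configuration} is a finite set $d$ of pairs $(p,i)$, with $i\in[r]$, in which no prime occurs twice. Given numbers $g_i(p)\ge0$, put
\[
\|d\|=\prod_{(p,i)\in d}p,\qquad g(d)=\prod_{(p,i)\in d}g_i(p),\qquad W_i(d)=|\{p:(p,i)\in d\}|,
\]
and $W(d)=(W_1(d),\dots,W_r(d))$. Let $X$ be a random configuration, and let
\[
\rho(d)=\p(d\subset X)-g(d).
\]
The example to keep in mind is $X=\{(p,i):p>r,\ p\mid n+i\}$, with $g_i(p)=1/p$ for $p>r$. We assume the following.
\begin{itemize}
\item[(S1)] For every prime $p$, we have $\bar g(p):=\sum_{i\in[r]}g_i(p)\le\kappa/p$.
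\item[(S2)] Almost surely, $\|X\|\le x^\kappa$.
\item[(S3)] For every $A\ge1$,
\[
R:=\sum_{\|d\|\le x^{1/\kappa}}2^{|d|}|\rho(d)|\le c_A(\log x)^{-A}.
\]
\end{itemize}
These conditions express bounded sieve dimension, polynomial size and a positive level of distribution. In this section, constants depend only on $r$, $\kappa$, the family $(c_A)$, and the parameter $A$ where one appears.

\subsection{A bounded Poisson coupling}
Let $W=W(X)$, and suppose that $\lambda_1,\dots,\lambda_r$ satisfy
\begin{equation}\label{eq:means}
\lambda_i\ge\lambda/\kappa\quad\text{and}\quad\Big|\lambda_i-\sum_{p\le x}g_i(p)\Big|\le\kappa .
\end{equation}
Let $\Pi=(\Pi_1,\dots,\Pi_r)$ have independent Poisson coordinates with means $\lambda_1,\dots,\lambda_r$.

\begin{theo}\label{thm:coupling}
Assume \textup{(S1)--(S3)} and \eqref{eq:means}. For every $A\ge1$ there are a constant $C$ and a coupling of $W$ and $\Pi$ such that
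\begin{equation}\label{eq:coupling}
\p(|W-\Pi|>C)\le C(\log x)^{-A}.
\end{equation}
\end{theo}

\begin{remark}
The theorem is sharp in two respects. First, the distance $C$ cannot be replaced by $0$, because of Selberg's parity phenomenon. By the prime number theorem, a random squarefree integer up to $x$ with an even number of prime factors satisfies (S1)--(S3) with $g_1(p)=1/(p+1)$, and its count $W$ is always even.

Second, no single distance works for all $A$, even for $W=\omega(n)$. For fixed $z>1$ and $k\sim z\lambda$, the Sathe--Selberg theorem \citep[Chapter II.6]{Ten15} gives $\p(\omega(n)=k)\sim G(z)\p(\Pi=k)$, where $G$ decays faster than any power of $z$. For fixed $C$ and large $z$, it follows that $\p(|\omega(n)-k|\le C)\le\frac12\p(\Pi=k)$ when $x$ is large. Every coupling then fails with probability at least $\frac12\p(\Pi=k)\ge(\log x)^{-O_z(1)}$.
\end{remark}

\begin{remark}
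For a uniform random integer, \citet{Arr} coupled the whole factorization with an independent model at bounded \emph{expected} distance. \citet{Ford} proved total variation bounds for the Poisson approximation of counts of prime factors in given sets. A bound on the expected distance does not by itself give \eqref{eq:RT}, since the discrepancy could be large exactly when $W$ is near the threshold.
\end{remark}

\subsection{Berry--Esseen bounds and deviation estimates}
Let $\mathcal C_r$ be the class of convex Borel subsets of $\R^r$. Let $N$ be a Gaussian vector with independent coordinates, the $i$th having mean and variance $\lambda_i$.

\begin{theo}\label{thm:BE}
Assume \textup{(S1)--(S3)} and \eqref{eq:means}. Fix $A\ge1$ and let $x$ be sufficiently large.
\begin{itemize}
\item[\textup{(a)}] We have
\begin{equation}\label{eq:BE}
\sup_{B\in\mathcal C_r}|\p(W\in B)-\p(N\in B)|\asymp\frac1{\sqrt{\log\log x}}.
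\end{equation}
\item[\textup{(b)}] For $i\in[r]$ and $0\le z\le A\sqrt\lambda$,
\[
\p\big(W_i\ge\lambda_i+z\sqrt{\lambda_i}\big)=\p\big(\Pi_i\ge\lambda_i+z\sqrt{\lambda_i}\big)\exp\Big\{O\Big(\frac{1+z}{\sqrt\lambda}\Big)\Big\}.
\]
\item[\textup{(c)}] There is a constant $C$ such that, for all $k\in\Z^r\cap[\lambda/A,A\lambda]^r$,
\[
\p(|W-k|\le C)\asymp\prod_{i\in[r]}\frac{e^{-\lambda_i}\lambda_i^{k_i}}{k_i!}.
\]
\end{itemize}
\end{theo}

The next result treats strongly additive functions and does not require \eqref{eq:means}. Given real numbers $h_i(p)$, put
\[
S(d)=\sum_{(p,i)\in d}h_i(p),\qquad \mu_h=\sum_{p\le x}\sum_{i\in[r]}h_i(p)g_i(p),\qquad\sigma^2=\sum_{p\le x}\sum_{i\in[r]}h_i(p)^2g_i(p).
\]

\begin{theo}\label{thm:additive}
Assume \textup{(S1)--(S3)}. If $|h_i(p)|\le1$ for all $i$ and $p$, and $\sigma>0$, then
\begin{equation}\label{eq:additive}
\sup_{z\in\R}|\p(S(X)\le\mu_h+z\sigma)-\Phi(z)|\le\frac C\sigma .
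\end{equation}
\end{theo}

\begin{remark}
The bound \eqref{eq:additive} has the same order as the Berry--Esseen bound for bounded independent summands. The method of \citet{Kub} gives $O(\sigma^{-1}\log\sigma)$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Polynomial values at integers and at primes}
Let $F_1,\dots,F_r\in\Z[t]$ be nonconstant, irreducible over $\mathbb Q$ and pairwise non-proportional, and let $F=F_1\cdots F_r$. We choose $n$ in one of two ways.
\begin{itemize}
\item[(I)] $n$ is uniform on the integers of an interval in $[1,x]$ of length at least $x^\theta$, where $\theta\in(0,1)$ is fixed.
\item[(P)] $n$ is uniform on the primes up to $x$. In this case we assume $F(0)\ne0$ and put $\theta=1$.
\end{itemize}
Let $\nu_i(p)$ be the number of roots of $F_i$ modulo $p$, and put
\[
\omega_F=(\omega(F_1(n)),\dots,\omega(F_r(n))),\qquad \Omega_F=(\Omega(F_1(n)),\dots,\Omega(F_r(n))).
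\]
For the finitely many $n$ with $F(n)=0$, all sums over prime factors are set equal to zero.

\begin{theo}\label{thm:poly}
In both cases the following hold with $\lambda_1=\dots=\lambda_r=\log\log x$. The constants depend only on the polynomials, $\theta$ and $A$.
\begin{itemize}
\item[\textup{(a)}] The conclusions of Theorems \ref{thm:coupling} and \ref{thm:BE} hold with $\omega_F$ in place of $W$.
\item[\textup{(b)}] The estimate \eqref{eq:BE} holds with $\Omega_F$ in place of $W$.
\item[\textup{(c)}] The conclusion of Theorem \ref{thm:additive} holds for $\sum_{i}\sum_{p\mid F_i(n)}h_i(p)$, with $g_i(p)=\nu_i(p)/p$.
\end{itemize}
\end{theo}

\begin{exam}[Consecutive integers]
Let $f=\omega$ or $f=\Omega$. Uniformly in $z_1,z_2\in\R$,
\[
\frac1x\big|\big\{n\le x:f(n)\le\lambda+z_1\sqrt\lambda,\ f(n+1)\le\lambda+z_2\sqrt\lambda\big\}\big|=\Phi(z_1)\Phi(z_2)+O\Big(\frac1{\sqrt{\log\log x}}\Big).
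\]
This solves the problem recorded by \citet{CR}, and the same rate holds for any fixed number of consecutive integers. Taking $B$ to be a cone, we see that $f(n+1)<\dots<f(n+r)$ holds for a proportion $1/r!+O(\lambda^{-1/2})$ of $n\le x$. Moreover, \eqref{eq:coupling} shows that for a suitable $C=C(r)$,
\[
\big|\big\{n\le x:\max_{i,j\in[r]}|\omega(n+i)-\omega(n+j)|\le C\big\}\big|\asymp\frac{x}{(\log\log x)^{(r-1)/2}}.
\]
\end{exam}

\begin{exam}
The bound \eqref{eq:RT} holds for $\omega(n^2+1)$, for $\omega(p-1)$ and for $\omega(p^2+1)$. It also holds for $\omega(n)$ on every interval $[x-x^\theta,x]$, however small the fixed exponent $\theta>0$ is.
\end{exam}

\begin{remark}
For polynomial values at integers, \citet{Ten18} proved upper bounds for the joint local laws of the type in Theorem \ref{thm:BE}(c). Our contribution there is the matching lower bound in a window of bounded size. We do not obtain a lower bound for $\p(\omega_F=k)$ itself, and the parity example shows that (S1)--(S3) cannot give one.
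\end{remark}

\subsection{Beatty sequences}
\citet{BS} proved an Erd\H{o}s--Kac theorem for $\lfloor\alpha n+\beta\rfloor$. \citet{Yip} gave a rate of convergence and conjectured that the R\'enyi--Tur\'an rate holds. We prove this with no Diophantine condition on $\alpha$.

\begin{theo}\label{thm:beatty}
Let $\alpha>0$ and $\beta\in\R$, and let $n$ be uniform on the integers in $[1,x]$. Then, with $\omega(0)=0$,
\[
\sup_{z\in\R}\big|\p\big(\omega(\lfloor\alpha n+\beta\rfloor)\le\lambda+z\sqrt\lambda\big)-\Phi(z)\big|\le\frac{C_{\alpha,\beta}}{\sqrt{\log\log x}}.
\]
\end{theo}

\section{Preliminary lemmas and propositions}\label{sec:prelim}

In this section we assume only (S1). Let $2\kappa\le p_0<y$, and let
\[
Y=\{(p,i)\in X:p_0<p\le y\}.
\]
Let $Y'$ be the independent model of $Y$: independently for each $p\in(p_0,y]$, it contains $(p,i)$ with probability $g_i(p)$, and it contains no pair with prime $p$ with probability $1-\bar g(p)\ge1/2$.

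\subsection{Some lemmas on Poisson laws}
Fix $L\ge3$. For $\mu\in[1,\infty)^r$, let $\Pi_\mu$ have independent Poisson coordinates with means $\mu_i$, and let $\pi_\mu$ be its law. Put
\[
\QQ_\mu=\{z\in\Z_+^r:z_i\le L\mu_i\text{ for all }i\}.
\]
Since $\pi_\mu(z)=\pi_\mu(z+\ee_i)(z_i+1)/\mu_i$, for $z,v\in\Z_+^r$ we have
\begin{equation}\label{eq:down}
z+v\in\QQ_\mu\quad\Longrightarrow\quad z\in\QQ_\mu\ \text{ and }\ \pi_\mu(z)\le L^{|v|}\pi_\mu(z+v).
\end{equation}
For $B\subset\QQ_\mu$, define the perimeter
\[
\Per_\mu(B)=\sum_{z\in\Z_+^r}\sum_{i\in[r]}\pi_\mu(z)|\one_B(z+\ee_i)-\one_B(z)|.
\]

\begin{lem}\label{lem:shift}
For $B\subset\QQ_\mu$ and $v\in\Z_+^r$,
\[
\E|\one_B(\Pi_\mu+v)-\one_B(\Pi_\mu)|\le L^{|v|}\Per_\mu(B).
\]
\end{lem}

\begin{proof}
Take a path $0=v_0,v_1,\dots,v_{|v|}=v$ in which each step adds a unit vector. If $\one_B(z+v_{k+1})\ne\one_B(z+v_k)$, then one of these two points lies in $\QQ_\mu$. By \eqref{eq:down}, $z+v_k\in\QQ_\mu$ and $\pi_\mu(z)\le L^k\pi_\mu(z+v_k)$. Summing over $z$, this step contributes at most $L^k\Per_\mu(B)$. Finally, $\sum_{k<|v|}L^k\le L^{|v|}$.
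\end{proof}

The next lemma turns a bound by the perimeter into a coupling. This principle is familiar from the work of \citet{Lac} on uniformly spread sets. The proof is short here because the constant in front of the perimeter is small.

\begin{lem}\label{lem:strassen}
Let $V$ be a random vector in $\Z_+^r$, and let $\Delta\ge0$. Suppose that
\[
|\p(V\in B)-\pi_\mu(B)|\le\frac{\Per_\mu(B)}{2rL}+\Delta\qquad\text{for all }B\subset\QQ_\mu .
\]
Then there is a coupling with $\p(|V-\Pi_\mu|>1)\le\Delta+r\exp\{-(L-3)\min_i\mu_i\}$.
\end{lem}

\begin{proof}
For $B\subset\Z_+^r$, let $B^+$ be the set of points of $\Z_+^r$ within $\ell^1$ distance $1$ of $B$. By the theorem of \citet{Str} (see \citealp[Theorem 11.6.2]{Dud}), a coupling with $\p(|V-\Pi_\mu|>1)\le\Delta'$ exists provided $\pi_\mu(B)\le\p(V\in B^+)+\Delta'$ for every $B$.

Given $B$, let $B_0=\{z\in B:z_i+1\le L\mu_i\text{ for all }i\}$, so that $B_0^+\subset\QQ_\mu$. Consider an edge $\{z,z+\ee_i\}$ with exactly one endpoint $z^*$ in $B_0^+$. Then $z^*\notin B_0$, and $\pi_\mu(z)\le L\pi_\mu(z^*)$ by \eqref{eq:down}. Each point lies on at most $2r$ edges, so $\Per_\mu(B_0^+)\le2rL\,\pi_\mu(B_0^+\setminus B_0)$. Hence
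\[
\p(V\in B^+)\ge\p(V\in B_0^+)\ge\pi_\mu(B_0^+)-\pi_\mu(B_0^+\setminus B_0)-\Delta=\pi_\mu(B_0)-\Delta .
\]
A Poisson variable $P$ with mean $\mu_i$ has $\E e^P\le e^{2\mu_i}$, and $L\mu_i-1\ge(L-1)\mu_i$. Markov's inequality therefore gives $\pi_\mu(B\setminus B_0)\le\sum_ie^{-(L-3)\mu_i}$.
\end{proof}

The last lemma compares the independent model with a Poisson vector.

\begin{lem}\label{lem:model}
Suppose that $p_0\ge2L\kappa^2$ is an integer and that $\mu_i:=\sum_{p_0<p\le y}g_i(p)\ge1$ for all $i$. Put $W'=W(Y')$ and $C_0=e^{rL+1}$. For $B\subset\QQ_\mu$ and $v\in\Z_+^r$,
\begin{align}
\E|\one_B(W'+v)-\one_B(W')|&\le C_0L^{|v|}\Per_\mu(B),\label{eq:model1}\\
|\p(W'\in B)-\pi_\mu(B)|&\le\frac{2C_0L^2\kappa^2}{p_0}\Per_\mu(B).\label{eq:model2}
\end{align}
\end{lem}

\begin{proof}
Here $p$ and $q$ range over the primes in $(p_0,y]$. Write $W'=\sum_p\xi_p$, where $\xi_p\in\{0,\ee_1,\dots,\ee_r\}$. Write $\Pi_\mu=\sum_p\tilde\xi_p$, where $\tilde\xi_p$ has independent Poisson coordinates with means $g_i(p)$. Take all these vectors independent, and put $V_p=\sum_{q<p}\xi_q+\sum_{q>p}\tilde\xi_q$.

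The generating functions of $\xi_q$ and $\tilde\xi_q$ are both dominated, coefficient by coefficient, by
\[
\exp\Big\{-\bar g(q)+e^{\bar g(q)}\sum_{i\in[r]}g_i(q)s_i\Big\}.
\]
Moreover, $\sum_qg_i(q)e^{\bar g(q)}\le\mu_i+2\kappa^2/p_0\le\mu_i+1$. Thus, for $V=W'$ or $V=V_p$, and $z\in\QQ_\mu$,
\[
\p(V=z)\le e\prod_{i\in[r]}\frac{e^{-\mu_i}(\mu_i+1)^{z_i}}{z_i!}\le C_0\pi_\mu(z).
\]
By \eqref{eq:down}, $\one_B(z+v)\ne\one_B(z)$ implies $z\in\QQ_\mu$. Lemma \ref{lem:shift} now gives \eqref{eq:model1}, and also the same bound with $V_p$ in place of $W'$.

Next, since $L\bar g(p)\le1$,
\[
\sum_{v\ne0}L^{|v|}|\p(\xi_p=v)-\p(\tilde\xi_p=v)|\le L\bar g(p)^2+\sum_{k\ge2}\frac{(L\bar g(p))^k}{k!}\le2L^2\bar g(p)^2 .
\]
Replacing the summands one at a time gives
\[
\p(W'\in B)-\pi_\mu(B)=\sum_p\sum_{v\ne0}\big(\p(\xi_p=v)-\p(\tilde\xi_p=v)\big)\,\E\{\one_B(V_p+v)-\one_B(V_p)\}.
\]
Since $\sum_p\bar g(p)^2\le\kappa^2/p_0$, we obtain \eqref{eq:model2}.
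\end{proof}

\subsection{A weighted concentration inequality}
Put $y_j=y^{e^{-j}}$, and let $J$ be the least integer with $y_J\le p_0$. For $0\le j<J$, \emph{block $j$} is the set of primes $p>p_0$ in $(y_{j+1},y_j]$. Larger indices thus correspond to smaller primes. By (S1) and Mertens' theorem, there is $\Gamma=\Gamma(\kappa)\ge1$ such that, in every block,
\begin{equation}\label{eq:block}
\sum_p\bar g(p)\le\Gamma\quad\text{and}\quad\prod_p(1-\bar g(p))\ge e^{-2\Gamma}.
\end{equation}
Let $Z_j$ be the part of $Y$ in block $j$, and let $Y_j=\bigcup_{l\ge j}Z_l$. Then $Y_0=Y$ and $Y_J=\varnothing$. Define $Z_j'$ and $Y_j'$ from $Y'$ in the same way. The event $Z_0'=\dots=Z_{j-1}'=\varnothing$ is independent of $Y_j'$. Hence, for every family $\A$ of configurations,
\begin{equation}\label{eq:empty}
\p(Y_j'\in\A)\le e^{2\Gamma j}\,\p(Y'\in\A).
\end{equation}

Let $m$ be a positive integer, and put $m_j=m(j+1)$. Let $\RR_j$ be the set of configurations supported on the blocks $l\ge j$ that have at most $m_l$ elements in each block $l$. Define $\RR_j^*$ likewise with $2m_l$ in place of $m_l$. For a configuration $c$ supported on the blocks $l<j$, put
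\[
R_j(c)=\sum_{d\in\RR_j^*}2^{|d|}|\rho(c\cup d)|.
\]

\begin{prop}\label{prop:weighted}
Let $0<\delta\le e^{-3\Gamma}/2$, and suppose that $4e^{2\Gamma}\Gamma^m/m!\le\delta$. For $0\le j\le J$, every $c$ supported on the blocks $l<j$, and every $\A\subset\RR_j$,
\begin{equation}\label{eq:weighted}
\big|\p(c\subset Y,\ Y_j\in\A)-g(c)\p(Y_j'\in\A)\big|\le\delta^{j+1}g(c)\p(Y_j'\in\A)+R_j(c).
\end{equation}
\end{prop}

When $\A$ confines an additive function of $Y_j$ to a short interval, \eqref{eq:weighted} is a concentration inequality with weight $\one(c\subset Y)$. It plays the role of Proposition 4.5 of \citet{CSZ}. As a sieve estimate it is a version of the fundamental lemma, and the use of Bonferroni's inequalities block by block is that of the Brun--Hooley sieve \citep{FH}.

\begin{proof}
Denote the left side of \eqref{eq:weighted} by $\Delta_j(c,\A)$. Let $K_j\in[0,\infty]$ be the infimum of the nonnegative constants that can replace $\delta^{j+1}$ in \eqref{eq:weighted} for all $c$ and $\A$. Since $\RR_J=\{\varnothing\}$ and $R_J(c)=|\rho(c)|$, we have $K_J=0$.

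Let $j<J$, and suppose that $K_{j+1}$ is finite. Below, $a$ and $b$ range over configurations in block $j$ that have no prime in common, with $|a|\le m_j$. Bonferroni's inequalities give
\[
\Big|\one(Z_j=a)-\sum_{|b|<m_j}(-1)^{|b|}\one(a\cup b\subset Y)\Big|\le\sum_{|b|=m_j}\one(a\cup b\subset Y).
\]
Put $\A_a=\{d\in\RR_{j+1}:a\cup d\in\A\}$. Multiply the last inequality by $\one(c\subset Y,\ Y_{j+1}\in\A_a)$, take expectations and sum over $a$. Doing the same for $Y'$ and subtracting, we get
\begin{equation}\label{eq:step}
\Delta_j(c,\A)\le\sum_a\sum_{|b|\le m_j}\Delta_{j+1}(c\cup a\cup b,\A_a)+2g(c)\sum_a\sum_{|b|=m_j}g(a)g(b)\p(Y_{j+1}'\in\A_a).
\end{equation}
The enlarged weights $c\cup a\cup b$ are admissible at level $j+1$, so the definition of $K_{j+1}$ applies to the first sum. By \eqref{eq:block},
\[
\sum_{|b|=k}g(b)\le\frac{\Gamma^k}{k!}\quad\text{and}\quad\sum_ag(a)\p(Y_{j+1}'\in\A_a)\le e^{2\Gamma}\p(Y_j'\in\A),
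\]
where the second bound uses $\p(Z_j'=a)\ge e^{-2\Gamma}g(a)$. A configuration $s$ has at most $2^{|s|}$ representations as $a\cup b$, so
\[
\sum_a\sum_{|b|\le m_j}R_{j+1}(c\cup a\cup b)\le R_j(c).
\]
Inserting these bounds into \eqref{eq:step} and using $m_j!\ge(m!)^{j+1}$, we obtain
\[
K_j\le e^{3\Gamma}K_{j+1}+2e^{2\Gamma}\frac{\Gamma^{m_j}}{m_j!}\le\frac{K_{j+1}}{2\delta}+\frac{\delta^{j+1}}2 .
\]
Thus $K=\max_jK_j\delta^{-j-1}$ is finite and satisfies $K\le K/2+1/2$. Hence $K\le1$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:coupling}}
We first prove a general comparison between $Y$ and $Y'$. All configurations here are supported on $(p_0,y]$. For a family $\A$ of configurations and $k\ge1$, define the $k$th boundary
\[
\partial_k\A=\big\{d:\ \one_\A(d')\ne\one_\A(d)\text{ for some configuration }d'\supset d\text{ with }|d'\setminus d|=k\big\}.
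\]

\begin{theo}\label{thm:general}
Assume \textup{(S1)} and \textup{(S2)}. For every $\varepsilon\in(0,1)$ there is $\eta=\eta(\varepsilon,\kappa)\in(0,1)$ such that, whenever $2\kappa\le p_0<y\le x^\eta$, every family $\A$ satisfies
\[
|\p(Y\in\A)-\p(Y'\in\A)|\le\sum_{k\ge1}\varepsilon^k\,\p(Y'\in\partial_k\A)+5\kappa^2\lambda R .
\]
\end{theo}

\begin{proof}
Put $\delta=\frac14\exp(-3\Gamma-\Gamma/\varepsilon)$. Choose $m$ so large that Proposition \ref{prop:weighted} applies and
\[
\vartheta:=(12\kappa^2\Gamma/m)^{1/(4\kappa^2)}\le\varepsilon e^{-2\Gamma}/12 .
\]
In particular, $m\ge12\kappa^2\Gamma$. Let $\eta=1/(12\kappa m)$. Then $J\le1+\log(\log y/\log2)\le\lambda$. Since $\sum_{l\ge0}(l+1)e^{-l}<3$, every $d\in\RR_j^*$ satisfies $\|d\|\le y^{6m}\le x^{1/(2\kappa)}$. For fixed $j$, the union $c\cup d$ in the definition of $R_j(c)$ determines $c$ and $d$. Therefore
\begin{equation}\label{eq:budget}
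\sum_{\|c\|\le x^{1/(2\kappa)}}R_j(c)\le R,
\end{equation}
where $c$ ranges over configurations supported on the blocks $l<j$.

Write $f=\one_\A$ and $\beta_k=\p(Y'\in\partial_k\A)$. Define
\begin{align*}
G_j&=\one(Y_j\in\RR_j)\,\{f(Y_j)-f(Y_{j+1})\},\\
H_j&=\one(Y_{j+1}\in\RR_{j+1},\ |Z_j|>m_j)\,\{f(Y)-f(Y_{j+1})\}.
\end{align*}
Let $j^*$ be the largest $j$ with $|Z_j|>m_j$, or $j^*=-1$ if there is none. The sum of the $G_j$ telescopes to $f(Y_{j^*+1})-f(\varnothing)$, and $H_j=0$ unless $j=j^*$. Hence
\begin{equation}\label{eq:telescope}
f(Y)=f(\varnothing)+\sum_{j<J}G_j+\sum_{j<J}H_j .
\end{equation}
The same identity holds for $Y'$, with terms $G_j'$ and $H_j'$.

\medskip\noindent
\emph{(i) Comparison of $G_j$ and $G_j'$.} We can write $G_j=\one(Y_j\in\A^+)-\one(Y_j\in\A^-)$ with disjoint $\A^\pm\subset\RR_j$. Proposition \ref{prop:weighted} with $c=\varnothing$, together with \eqref{eq:budget}, gives
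\[
|\E G_j-\E G_j'|\le\delta^{j+1}\,\p\big(f(Y_j')\ne f(Y_{j+1}')\big)+2R .
\]
By independence, \eqref{eq:block} and \eqref{eq:empty},
\[
\p\big(f(Y_j')\ne f(Y_{j+1}')\big)\le\sum_{k\ge1}\p(|Z_j'|=k)\,\p(Y_{j+1}'\in\partial_k\A)\le e^{2\Gamma(j+1)}\sum_{k\ge1}\frac{\Gamma^k}{k!}\beta_k .
\]
We have $\Gamma^k/k!\le e^{\Gamma/\varepsilon}\varepsilon^k$ and $\sum_{j\ge0}(\delta e^{2\Gamma})^{j+1}\le\frac12e^{-\Gamma/\varepsilon}$. Thus
\begin{equation}\label{eq:G}
\sum_{j<J}|\E G_j-\E G_j'|\le\frac12\sum_{k\ge1}\varepsilon^k\beta_k+2JR .
\end{equation}

\medskip\noindent
\emph{(ii) Upper bounds for $H_j$ and $H_j'$.} Suppose that $H_j\ne0$, and let $k=|Y\setminus Y_{j+1}|$. Then $k>m_j$ and $Y_{j+1}\in\RR_{j+1}\cap\partial_k\A$. The product of the primes in $Y\setminus Y_{j+1}$ may exceed the level of distribution, so we keep only a fixed proportion of them as the weight. This device comes from the study of divisor sums; see \citet{Erd} and \citet{Lan}.

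Let $s_k=\lfloor k/(2\kappa^2)\rfloor$, and let $c$ consist of the $s_k$ elements of $Y\setminus Y_{j+1}$ with the smallest primes. By (S2), $\|c\|\le x^{\kappa s_k/k}\le x^{1/(2\kappa)}$. A union bound and Proposition \ref{prop:weighted} give
\begin{equation}\label{eq:Hj}
\E|H_j|\le\sum_{k>m_j}\ \sum_{|c|=s_k,\ \|c\|\le x^{1/(2\kappa)}}\big\{2g(c)\p(Y_{j+1}'\in\partial_k\A)+R_{j+1}(c)\big\},
\end{equation}
where $c$ is supported on the blocks $l\le j$. For the model, independence gives directly
\[
\E|H_j'|\le\sum_{k>m_j}\sum_{|c|=s_k}g(c)\p(Y_{j+1}'\in\partial_k\A).
\]
For $k>m_j$ we have $s_k\ge k/(4\kappa^2)\ge m(j+1)/(4\kappa^2)$, and so
\[
\sum_{|c|=s_k}g(c)\le\frac{(\Gamma(j+1))^{s_k}}{s_k!}\le\Big(\frac{3\Gamma(j+1)}{s_k}\Big)^{s_k}\le\vartheta^k .
\]
For such $k$ we also have $j+1\le k$, so \eqref{eq:empty} gives $\p(Y_{j+1}'\in\partial_k\A)\le e^{2\Gamma k}\beta_k$. Each $k$ arises for at most $k$ values of $j$. Each $c$ occurs in \eqref{eq:Hj} for at most $3\kappa^2$ values of $k$. Using \eqref{eq:budget} and the choice of $\vartheta$, we conclude that
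\begin{equation}\label{eq:H}
\sum_{j<J}(\E|H_j|+\E|H_j'|)\le\sum_{k\ge1}3k(e^{2\Gamma}\vartheta)^k\beta_k+3\kappa^2JR\le\frac12\sum_{k\ge1}\varepsilon^k\beta_k+3\kappa^2JR .
\end{equation}
The theorem follows from \eqref{eq:telescope}, \eqref{eq:G} and \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
We may assume that $x$ is large, since otherwise \eqref{eq:coupling} holds for a large $C$. Put
\[
L=3+2\kappa A,\qquad C_0=e^{rL+1},\qquad\varepsilon=\frac1{8C_0r^2L^2},\qquad p_0=\lceil8C_0rL^3\kappa^2\rceil .
\]
Let $y=x^\eta$, with $\eta$ from Theorem \ref{thm:general}, and let $\mu_i=\sum_{p_0<p\le y}g_i(p)$. By (S1), \eqref{eq:means} and Mertens' theorem, $\mu_i=\lambda_i+O(1)$. In particular, $\mu_i\ge\lambda/(2\kappa)\ge1$, so that $e^{-(L-3)\mu_i}\le(\log x)^{-A}$. By (S2),
\begin{equation}\label{eq:discard}
|X\setminus Y|\le p_0+\kappa/\eta .
\end{equation}

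Let $B\subset\QQ_\mu$ and $\A=\{d:W(d)\in B\}$. If $d\in\partial_k\A$, then $\one_B(W(d)+v)\ne\one_B(W(d))$ for some $v\in\Z_+^r$ with $|v|=k$. There are at most $r^k$ such vectors, so \eqref{eq:model1} gives
\[
\sum_{k\ge1}\varepsilon^k\,\p(Y'\in\partial_k\A)\le C_0\Per_\mu(B)\sum_{k\ge1}(\varepsilon rL)^k\le\frac{\Per_\mu(B)}{4rL}.
\]
Theorem \ref{thm:general} and \eqref{eq:model2} now yield
\[
|\p(W(Y)\in B)-\pi_\mu(B)|\le\frac{\Per_\mu(B)}{2rL}+5\kappa^2\lambda R .
\]
By Lemma \ref{lem:strassen} and (S3), there is a coupling with $\p(|W(Y)-\Pi_\mu|>1)\ll(\log x)^{-A}$.

It remains to change the means. Let $\mu'$ have all coordinates at least $\lambda/(2\kappa)$, and let $\mu''=\mu'+t\ee_i$ with $0<t\le1/(4rL^2)$. We obtain $\Pi_{\mu''}$ by adding an independent Poisson variable of mean $t$ to the $i$th coordinate of $\Pi_{\mu'}$. For $B\subset\QQ_{\mu'}$, Lemma \ref{lem:shift} therefore gives
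\[
|\pi_{\mu''}(B)-\pi_{\mu'}(B)|\le(e^{tL}-1)\Per_{\mu'}(B)\le\frac{\Per_{\mu'}(B)}{2rL}.
\]
By Lemma \ref{lem:strassen}, $\Pi_{\mu'}$ and $\Pi_{\mu''}$ can be coupled within distance $1$, except with probability $r(\log x)^{-A}$. A bounded number of such steps, in either direction, leads from $\mu$ to $(\lambda_1,\dots,\lambda_r)$. Gluing these couplings together and using \eqref{eq:discard} proves \eqref{eq:coupling}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:BE} and \ref{thm:additive}}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
We use only that $W$ is integer valued and satisfies the conclusion of Theorem \ref{thm:coupling}. Note that $\lambda_i\asymp\lambda$.

(a) The vector $\Pi$ is a sum of $\lceil\lambda\rceil$ independent and identically distributed Poisson vectors whose coordinates have means of order $1$. The multivariate Berry--Esseen theorem \citep{Ben} gives
\[
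\sup_{B\in\mathcal C_r}|\p(\Pi\in B)-\p(N\in B)|\ll\lambda^{-1/2}.
\]
Let $\dist$ denote Euclidean distance. For convex $B$, the set $\{z:\dist(z,\partial B)\le t\}$ is a difference of two nested convex sets, and its standard Gaussian measure is $O_r(t)$ \citep{Ball,Ben}. After rescaling, it follows that
\begin{equation}\label{eq:shell}
\p(\dist(V,\partial B)\le t)\ll\frac{1+t}{\sqrt\lambda}\qquad(t\ge0,\ B\in\mathcal C_r)
\end{equation}
for $V=\Pi$. By \eqref{eq:coupling}, the same holds for $V=W$. If $|W-\Pi|\le C$ and $\one_B(W)\ne\one_B(\Pi)$, then $\dist(\Pi,\partial B)\le C$. This proves the upper bound in \eqref{eq:BE}. For the lower bound, take $B=\{z:\lfloor\lambda_1\rfloor<z_1<\lfloor\lambda_1\rfloor+1\}$, which contains no integer point.

(b) Let $k=\lceil\lambda_i+z\sqrt{\lambda_i}\rceil$, $h=(1+z)/\sqrt\lambda$ and $\pi(s)=\p(\Pi_i=s)$. Then $k\asymp\lambda$ and $h\ll1$. By Stirling's formula, $\pi(k)\ge(\log x)^{-A'}$ for a constant $A'$. Apply Theorem \ref{thm:coupling} with exponent $A'+1$, taking $C$ to be an integer. For $|s-k|\le C$ we have $\pi(s)\asymp\pi(k)$, so the exceptional probability is $O(\pi(s)/\log x)$. Therefore
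\[
\big(1-O(1/\log x)\big)\p(\Pi_i\ge k+C)\le\p(W_i\ge k)\le\big(1+O(1/\log x)\big)\p(\Pi_i\ge k-C).
\]
Since $1/h\le\sqrt\lambda$, we have $\pi(s-1)/\pi(s)=s/\lambda_i\le1+O(h)$ whenever $|s-k|\le C+1+1/h$. For $|s-k|\le C$, each of the $\lceil1/h\rceil$ terms following $\pi(s)$ is thus $\gg\pi(s)$. It follows that $\pi(s)\ll h\,\p(\Pi_i>s)$, that is,
\[
\p(\Pi_i\ge s)\le(1+O(h))\,\p(\Pi_i\ge s+1).
\]
Applying this $C$ times on each side of $k$ proves (b).

(c) Again $\p(\Pi=k)\ge(\log x)^{-A'}$ for a constant $A'$. Theorem \ref{thm:coupling} with exponent $A'+1$ gives
\[
\tfrac12\p(\Pi=k)\le\p(|W-k|\le C)\le\p(|\Pi-k|\le2C)+\p(\Pi=k).
\]
The right side is $O(\p(\Pi=k))$, because $k_i\asymp\lambda_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
We may assume that $\sigma$ is large. Then $x$ is large too, since $\sigma^2\ll\lambda$. Apply Theorem \ref{thm:general} with $\varepsilon=1/2$, $p_0=2\kappa$ and $y=x^\eta$. The variable $S(Y')$ is a sum of independent terms bounded by $1$. By (S1), its mean is $\mu_h+O(1)$ and its variance is $\sigma^2+O(1)$. The classical Berry--Esseen theorem gives
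\begin{equation}\label{eq:classical}
\sup_{t\in\R}|\p(S(Y')\le t)-\Phi((t-\mu_h)/\sigma)|\ll1/\sigma .
\end{equation}
For $\A=\{d:S(d)\le t\}$, we have $\partial_k\A\subset\{d:|S(d)-t|\le k\}$. Hence $\p(Y'\in\partial_k\A)\ll k/\sigma$. Also $\lambda R\ll1/\sigma$ by (S3). Thus \eqref{eq:classical} holds with $Y$ in place of $Y'$. Finally, $S(X)-S(Y)=O(1)$ as in \eqref{eq:discard}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:poly} and \ref{thm:beatty}}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $x$ be large, and put $\ell=\log x$ and $D=\deg F$. For use in part (b), we verify (S1)--(S3) after conditioning $n$ on a residue class modulo $q$, where
\begin{equation}\label{eq:moduli}
q\le\ell^8\quad\text{and}\quad\omega(q)\le2 .
\end{equation}
In case (P) the class is assumed to be reduced. All constants will be uniform in $q$ and the class. The choice $q=1$ means no conditioning.

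The polynomial $F$ has nonzero discriminant. Call $p$ \emph{bad} if it divides $q$, the discriminant or leading coefficient of $F$, or, in case (P), $F(0)$. There are $O(1)$ bad primes. Modulo any other prime, no two of the $F_i$ have a common root. Hence
\[
X=\{(p,i):p\text{ is not bad},\ p\mid F_i(n)\}
\]
is a configuration; we put $X=\varnothing$ if $F(n)=0$. Set $g_i(p)=0$ for bad $p$. Otherwise, set $g_i(p)=\nu_i(p)/p$ in case (I) and $g_i(p)=\nu_i(p)/(p-1)$ in case (P).

For a sufficiently large constant $\kappa\ge4/\theta$, conditions (S1) and (S2) hold. The prime ideal theorem gives $\sum_{p\le x}\nu_i(p)/p=\lambda+O(1)$, so \eqref{eq:means} holds with $\lambda_i=\lambda$. If $d$ contains a bad prime, then $\rho(d)=0$. Otherwise, apart from the roots of $F$, the event $d\subset X$ confines $n$ to $\prod_{(p,i)\in d}\nu_i(p)\le D^{|d|}$ classes modulo $q\|d\|$.

In case (I), counting integers in these classes gives $|\rho(d)|\ll D^{|d|}qx^{-\theta}$. Therefore
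\[
R\ll qx^{-\theta}\sum_{k\le x^{1/\kappa}}(2rD)^{\omega(k)}\ll x^{-\theta/2}.
\]

In case (P), all these classes are reduced. Let $\pi(x;k,b)$ count the primes up to $x$ congruent to $b$ modulo $k$, and put
\[
E(k)=\max_{(b,k)=1}|\pi(x;k,b)-\operatorname{li}(x)/\varphi(k)|.
\]
The Bombieri--Vinogradov theorem \citep[Theorem 17.1]{IK} gives $\sum_{k\le x^{1/3}}E(k)\ll_Ax\ell^{-A}$ for every $A$. In particular, the conditioning class contains $\gg x\ell^{-9}$ primes, and
\[
|\rho(d)|\ll\frac{D^{|d|}\ell^9}{x}\Big(E(q\|d\|)+\frac{E(q)}{\varphi(\|d\|)}+1\Big).
\]
In the next display $k$ ranges over the squarefree integers up to $x^{1/4}$. The trivial bound $E(qk)\ll x/\varphi(k)$ and the Cauchy--Schwarz inequality give
\[
\sum_k(2rD)^{\omega(k)}E(qk)\ll\Big(x\sum_k\frac{(2rD)^{2\omega(k)}}{\varphi(k)}\Big)^{1/2}\Big(\sum_kE(qk)\Big)^{1/2}\ll_Ax\ell^{-A},
\]
because the first sum on the right is $\ell^{O(1)}$. The other two terms contribute at most $\ell^{O(1)}(E(q)/x+x^{-3/4})$ to $R$. Thus (S3) holds in both cases.

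Since $\omega_F=W+O(1)$, the coupling \eqref{eq:coupling} holds for $\omega_F$. The proof of Theorem \ref{thm:BE} then gives (a). Part (c) follows from Theorem \ref{thm:additive}. Indeed, restoring the bad primes and replacing $p-1$ by $p$ changes $S(X)$, $\mu_h$ and $\sigma^2$ by $O(1)$.

For (b), note that $|\Omega_F-\omega_F|$ is at most the number of prime powers $p^k$, $k\ge2$, that divide $F(n)$. Since $F$ has nonzero discriminant, it has $O(1)$ roots modulo every prime power \citep{Nag}. In both cases, therefore,
\[
\p(p^k\mid F(n))\ll\ell\,(p^{-k}+x^{-\theta}).
\]
By a union bound, outside an event of probability $O(1/\ell)$ the following hold: $F(n)\ne0$; no $p^2$ with $\ell^2<p\le x^{\theta/2}$ divides $F(n)$; and no power $p^k>\ell^4$ with $p\le\ell^2$ divides $F(n)$. The primes above $x^{\theta/2}$ contribute $O(1)$ to $\Omega(F(n))$. Outside that event we thus have
\[
|\Omega_F-\omega_F|\le C+M,\qquad M=\sum_{u\in\mathcal U}\one(u\mid F(n)),\qquad\mathcal U=\{p^k\le\ell^4:k\ge2\}.
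\]

Let $B\in\mathcal C_r$ have nonempty boundary, and put $T=\dist(\omega_F,\partial B)$. We have shown that \eqref{eq:shell} holds for $V=\omega_F$ conditionally on any class allowed in \eqref{eq:moduli}. Summing over dyadic ranges of $T$, the conditional expectation of $(1+T)^{-2}$ is $O(\lambda^{-1/2})$.

For $u,v\in\mathcal U$, the least common multiple $[u,v]$ satisfies \eqref{eq:moduli}. The event $[u,v]\mid F(n)$ is a union of $O(1)$ classes, each of probability $O(1/[u,v])$. In case (P), the classes that are not reduced have probability $O(\ell/x)$ each, and their total contribution below is negligible. Consequently,
\[
\p(T\le C+M)\ll\E\frac{1+M^2}{(1+T)^2}\ll\frac1{\sqrt\lambda}\Big(1+\sum_{u,v\in\mathcal U}\frac1{[u,v]}\Big)\ll\frac1{\sqrt\lambda}.
\]
The last sum is at most $(\sum_p\sum_{k\ge2}p^{-k})^2+\sum_p\sum_{k\ge2}2kp^{-k}$, which is finite. Hence $\p(\one_B(\Omega_F)\ne\one_B(\omega_F))\ll\lambda^{-1/2}$, and the upper bound in (b) follows from (a). The lower bound holds because $\Omega_F$ is integer valued.
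\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beatty}]
Constants may depend on $\alpha$ and $\beta$. Let $x$ be large, write $b_n=\lfloor\alpha n+\beta\rfloor$, and discard the $O(1)$ initial values of $n$ with $b_n\le0$. By Dirichlet's theorem, there are coprime integers $a$ and $q$ with
\[
1\le q\le x^{1/2}\quad\text{and}\quad|q\alpha-a|\le x^{-1/2}.
\]
Then $1\le a\ll q$. The primes dividing $a$ need separate treatment. Put
\[
\tau=\sum_{p\mid a}\frac1p\quad\text{and}\quad U=\sum_{p\mid a}\Big(\one(p\mid b_n)-\frac1p\Big).
\]
Splitting the first sum at $p=\log x$ shows that $\tau\ll\log\lambda$.

\medskip\noindent
\emph{(i) The primes not dividing $a$.} Along a progression $n=n_1+qt$, the quantity
\[
b_n-at=\lfloor\alpha n_1+\beta+(q\alpha-a)t\rfloor
\]
is monotone in $t$ and takes at most $x^{1/2}/q+2$ values. The range of $n$ therefore splits into at most $3x^{1/2}$ \emph{runs}, on each of which $b_n$ traverses an arithmetic progression with difference $a$. Runs with fewer than $x^{1/4}$ terms have total probability $O(x^{-1/4})$.

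Condition on any other run. Then $U$ is constant. Take $r=1$ and $X=\{(p,1):p\nmid a,\ p\mid b_n\}$, with $g_1(p)=\one(p\nmid a)/p$. We have $|\rho(d)|\le x^{-1/4}$ for all $d$. Hence (S1)--(S3) and \eqref{eq:means} hold with $\lambda_1=\lambda-\tau$, uniformly in $a$ and the run. Moreover, $\omega(b_n)-\lambda=W-\lambda_1+U$. Apply Theorem \ref{thm:BE}(a), and replace the variance $\lambda_1$ by $\lambda$ at a cost of $O(\tau/\lambda)$. Averaging over the runs gives
\begin{equation}\label{eq:mixture}
\p\big(\omega(b_n)\le\lambda+z\sqrt\lambda\big)=\E\,\Phi\big(z-U/\sqrt\lambda\big)+O(\lambda^{-1/2}).
\end{equation}

\medskip\noindent
\emph{(ii) The primes dividing $a$.} Let $k\mid a$. Then $k\mid b_n$ if and only if the fractional part of $(\alpha n+\beta)/k$ lies in $[0,1/k)$. For $n=n_1+s$ with $0\le s<q$,
\[
\Big|\frac{\alpha n+\beta}k-\frac{\alpha n_1+\beta}k-\frac{(a/k)s}q\Big|\le x^{-1/2}\le\frac1q .
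\]
Since $a/k$ is coprime to $q$, the points $(a/k)s/q$ are equally spaced modulo $1$. Any $q$ consecutive values of $n$ thus include $q/k+O(1)$ with $k\mid b_n$. As $q/x\le1/q$, we get $\p(k\mid b_n)=1/k+O(1/q)$.

Apply this when $k$ is a prime or a product of two distinct primes, and note that $\omega(a)\ll\log(2q)$. We obtain
\[
|\E U|\ll\frac{\omega(a)}q\ll1\quad\text{and}\quad\E U^2\le\tau+O\Big(\frac{\omega(a)^2}q\Big)\ll\log\lambda .
\]
By Taylor's formula,
\[
\big|\E\,\Phi\big(z-U/\sqrt\lambda\big)-\Phi(z)\big|\le\frac{|\E U|}{\sqrt\lambda}+\frac{\E U^2}{\lambda}\ll\frac1{\sqrt\lambda}.
\]
Together with \eqref{eq:mixture}, this proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arratia(2002)]{Arr}
Arratia, R. (2002). On the amount of dependence in the prime factorization of a uniform random integer. In \emph{Contemporary Combinatorics}, Bolyai Soc. Math. Stud. \textbf{10}, 29--91.

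\bibitem[Ball(1993)]{Ball}
Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure. \emph{Discrete Comput. Geom.} \textbf{10}, 411--420.

\bibitem[Banks and Shparlinski(2007)]{BS}
Banks, W. D. and Shparlinski, I. E. (2007). Prime divisors in Beatty sequences. \emph{J. Number Theory} \textbf{123}, 413--425.

\bibitem[Barban and Vinogradov(1964)]{BV}
Barban, M. B. and Vinogradov, A. I. (1964). On the number-theoretic basis of probabilistic number theory. \emph{Dokl. Akad. Nauk SSSR} \textbf{154}, 495--496.

\bibitem[Bentkus(2003)]{Ben}
Bentkus, V. (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} \textbf{113}, 385--402.

\bibitem[Cai, Shao and Zhang(2026)]{CSZ}
Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry--Esseen bounds under local dependence. arXiv:2602.02217.

\bibitem[Charamaras and Richter(2024)]{CR}
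Charamaras, D. and Richter, F. K. (2024). Asymptotic independence of $\Omega(n)$ and $\Omega(n+1)$ along logarithmic averages. arXiv:2412.17583.

\bibitem[Chen, Jaramillo and Yang(2021)]{CJY}
Chen, L. H. Y., Jaramillo, A. and Yang, X. (2021). A probabilistic approach to the Erd\H{o}s--Kac theorem for additive functions. Preprint.

\bibitem[Chen, R\"ollin and Xia(2021)]{CRX}
Chen, L. H. Y., R\"ollin, A. and Xia, A. (2021). Palm theory, random measures and Stein couplings. \emph{Ann. Appl. Probab.} \textbf{31}, 2881--2923.

\bibitem[Chen and Shao(2004)]{CS}
Chen, L. H. Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} \textbf{32}, 1985--2028.

\bibitem[Dudley(2002)]{Dud}
Dudley, R. M. (2002). \emph{Real Analysis and Probability}. Cambridge University Press.

\bibitem[Erd\H{o}s(1952)]{Erd}
Erd\H{o}s, P. (1952). On the sum $\sum_{k=1}^xd(f(k))$. \emph{J. London Math. Soc.} \textbf{27}, 7--15.

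\bibitem[Erd\H{o}s and Kac(1940)]{EK}
Erd\H{o}s, P. and Kac, M. (1940). The Gaussian law of errors in the theory of additive number theoretic functions. \emph{Amer. J. Math.} \textbf{62}, 738--742.

\bibitem[Ford(2022)]{Ford}
Ford, K. (2022). Joint Poisson distribution of prime factors in sets. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{173}, 189--200.

\bibitem[Ford and Halberstam(2000)]{FH}
Ford, K. and Halberstam, H. (2000). The Brun--Hooley sieve. \emph{J. Number Theory} \textbf{81}, 335--350.

\bibitem[Granville and Soundararajan(2007)]{GS}
Granville, A. and Soundararajan, K. (2007). Sieving and the Erd\H{o}s--Kac theorem. In \emph{Equidistribution in Number Theory, an Introduction}, 15--27. Springer.

\bibitem[Halberstam(1956)]{Hal}
Halberstam, H. (1956). On the distribution of additive number-theoretic functions II, III. \emph{J. London Math. Soc.} \textbf{31}, 1--14 and 14--27.

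\bibitem[Harper(2009)]{Har}
Harper, A. J. (2009). Two new proofs of the Erd\H{o}s--Kac theorem, with bound on the rate of convergence, by Stein's method for distributional approximations. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{147}, 95--114.

\bibitem[Helfgott and Radziwi{\l}{\l}(2021)]{HR}
Helfgott, H. A. and Radziwi{\l}{\l}, M. (2021). Expansion, divisibility and parity. arXiv:2103.06853.

\bibitem[Iwaniec and Kowalski(2004)]{IK}
Iwaniec, H. and Kowalski, E. (2004). \emph{Analytic Number Theory}. American Mathematical Society.

\bibitem[Kubilius(1964)]{Kub}
Kubilius, J. (1964). \emph{Probabilistic Methods in the Theory of Numbers}. American Mathematical Society.

\bibitem[Laczkovich(1992)]{Lac}
Laczkovich, M. (1992). Uniformly spread discrete sets in $\R^d$. \emph{J. London Math. Soc. (2)} \textbf{46}, 39--57.

\bibitem[Landreau(1989)]{Lan}
Landreau, B. (1989). A new proof of a theorem of van der Corput. \emph{Bull. London Math. Soc.} \textbf{21}, 366--368.

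\bibitem[LeVeque(1949)]{LeV}
LeVeque, W. J. (1949). On the size of certain number-theoretic functions. \emph{Trans. Amer. Math. Soc.} \textbf{66}, 440--463.

\bibitem[Nagell(1951)]{Nag}
Nagell, T. (1951). \emph{Introduction to Number Theory}. Wiley.

\bibitem[R\'enyi and Tur\'an(1958)]{RT}
R\'enyi, A. and Tur\'an, P. (1958). On a theorem of Erd\H{o}s--Kac. \emph{Acta Arith.} \textbf{4}, 71--84.

\bibitem[Strassen(1965)]{Str}
Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} \textbf{36}, 423--439.

\bibitem[Tao and Ter\"av\"ainen(2025)]{TT}
Tao, T. and Ter\"av\"ainen, J. (2025). Quantitative correlations and some problems on prime factors of consecutive integers. Preprint.

\bibitem[Tenenbaum(2015)]{Ten15}
Tenenbaum, G. (2015). \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed. American Mathematical Society.

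\bibitem[Tenenbaum(2018)]{Ten18}
Tenenbaum, G. (2018). Note sur les lois locales conjointes de la fonction nombre de facteurs premiers. \emph{J. Number Theory} \textbf{188}, 88--95.

\bibitem[Yip(2026)]{Yip}
Yip, F. (2026). Multivariate and quantitative Erd\H{o}s--Kac laws for Beatty sequences. arXiv:2602.04875.

\end{thebibliography}
\end{document}
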